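\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\title{Unique and convergent normal forms for the triple-zero singularity; the generic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent We classify generic three-dimensional vector fields whose linear part is a single nilpotent Jordan block. An explicit infinite level normal form is found for conjugacy and for orbital equivalence, with or without parameters. A second unique normal form of the same shape is shown to converge for every analytic system and every analytic unfolding. This gives the analytic classification as well.

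\section{Introduction}

A three-dimensional differential system whose linear part is nilpotent with one Jordan block can be written as
\begin{equation}\label{sys}
\dot x=3y+\sum a_{ijl}x^iy^jz^l,\qquad \dot y=4z+\sum b_{ijl}x^iy^jz^l,\qquad \dot z=\sum c_{ijl}x^iy^jz^l .
\end{equation}
The sums run over $i+j+l\ge2$, and the coefficients lie in $\K=\mathbb R$ or $\mathbb C$. We identify the system with its vector field $v$. The \emph{generic case} of this triple-zero singularity is $c_{200}\neq0$; it has codimension three. Multiplying the three variables by a constant, we assume throughout that $c_{200}=5$. Put
\[
X:=3y\,\partial_x+4z\,\partial_y+5x^2\partial_z,\qquad E:=3x\,\partial_x+4y\,\partial_y+5z\,\partial_z .
\]
The field $X$ is the principal part of $v$, and it is tangent to the curve $(s^3,s^4,s^5)$. A classical normal form uses only the linear part, so different classical normal forms can be conjugate. The problem is to find a \emph{unique} normal form, with one representative in each class.

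We solve this problem in the generic case. Let
\begin{equation}\label{polys}
A:=xz-y^2,\quad B:=x^3-yz,\quad \Gamma:=x^2y-z^2,\quad \Delta:=x^5+xy^3+z^3-3x^2yz,
\end{equation}
and consider the series
\begin{equation}\label{C0}
P_1(A,\Delta)+xB\,P_2(A,\Delta)+x\,P_3(\Delta),\qquad\text{where $P_1$ has no monomial } A^2\Delta^i .
\end{equation}
Formula \eqref{T} below attaches a divergence-free field $H_g$ to a series $g$. \emph{Every system \eqref{sys} is formally conjugate to exactly one field}
\begin{equation}\label{main}
(1+h)X+fE+H_g,
\end{equation}
\emph{where $f,g,h$ have the form \eqref{C0}, $f$ and $h$ have no constant term, and $g$ has no term in $1,x,A,xB$.} Time rescaling removes $h$, and the resulting orbital normal form is unique up to a one-parameter group of scalings. Unfoldings are classified in the same way. Moreover, the space \eqref{C0} can be replaced by an orthogonal complement for which the unique normal form and a normalizing transformation \emph{converge} whenever the system is analytic. We do not claim convergence for the explicit choice \eqref{C0}, and we do not treat $c_{200}=0$.

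In the plane the corresponding problem has a long history. It runs from Takens \cite{Tak} through Baider and Sanders \cite{BS}, Kokubu, Oka and Wang \cite{KOW} and Loray \cite{Lor} to the complete formal classification by Str\'o\.zyna and \.Zo\l\k{a}dek \cite{SZ15}. Gazor and Moazeni \cite{GM} treat unfoldings in the generalized saddle-node case. The planar Takens form converges \cite{SZ02}, but Loray's further reduction of the cusp can diverge \cite{CDS}.

In dimension three the classical normal form is well known \cite{CS,Elp,Mur}, and the dynamics of \eqref{sys} and its unfoldings is studied in \cite{DI,IR}. Further reduction of the general system has been carried out only to low degree \cite{Gam,YY,MS}. Unique normal forms are known for special families. These include the completely integrable solenoidal fields of Gazor, Mokhtari and Sanders \cite{GMS} and the Euler family of Mokhtari and Sanders \cite{MS}, both of which have $c_{200}=0$. On the analytic side there are Gevrey estimates for the classical form \cite{IL,BV}, a divergence theorem for the multidimensional Takens form \cite{SZ11}, and a convergence theorem under a condition on the formal normal form \cite{SV}. We know of no earlier complete classification of the generic case, formal or analytic.

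Section \ref{s2} sets up the grading and a basis adapted to the curve $(s^3,s^4,s^5)$. Section \ref{s3} computes the cokernel of $X$ on functions by a positivity argument and reduces the orbital problem to it. Sections \ref{s4} and \ref{s5} treat conjugacy and unfoldings. Convergence is proved in Section \ref{s6}, and Section \ref{s7} gives the first coefficients.

\section{Algebraic structures}\label{s2}

Give $x,y,z$ the grades $3,4,5$, and $\partial_x,\partial_y,\partial_z$ the grades $-3,-4,-5$. Let $\R_k$ and $\LL_k$ be the spaces of polynomials and of polynomial vector fields of grade $k$, and put $\R:=\bigoplus\R_k$, $\LL:=\bigoplus_{k\ge-5}\LL_k$. Then $X\in\LL_1$ and $E\in\LL_0$, while $A,B,\Gamma,\Delta$ have grades $8,9,10,15$. We write $[V,W]=DW\,V-DV\,W$, and use the dot product, cross product, divergence and curl in the coordinates $x,y,z$. Note that $\dv X=0$ and $\dv(fE)=(k+12)f$ for $f\in\R_k$.

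We allow $p\ge0$ parameters $\mu=(\mu_1,\dots,\mu_p)$, each of grade $7$. Gradings of this kind come from \cite{KOW}; for their use with parameters and time rescaling see \cite{GM}. A formal field is \emph{prepared} if it equals $X$ plus terms of grade at least $2$. Every unfolding of \eqref{sys} is prepared.

\begin{lem}[Structure identities]\label{str}
\begin{enumerate}
\item[\rm(a)] $x\Gamma=yB-zA$ and $x\Delta=B^2-A\Gamma$.
\item[\rm(b)] For $\phi\in\LL$ and $h\in\R$,
\[
[X,\phi]=\curl(\phi\times X)+(\dv\phi)X,\qquad [X,hX]=(Xh)X,\qquad [X,E]=-X .
\]
If $V\in\LL_k$ and $\dv V=0$, then $\curl(V\times E)=(k+12)V$.
\item[\rm(c)] If a polynomial triple $U$ satisfies $U\cdot X=0$, then $U=\phi\times X$ for some $\phi\in\LL$. If $\phi\times X=0$, then $\phi\in\R X$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is an expansion. Part (b) follows from the Leibniz rule and the identity $\curl(V\times W)=[W,V]+V\dv W-W\dv V$. Part (c) is exactness of the Koszul complex of the regular sequence $3y,4z,5x^2$.
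\end{proof}

\begin{defn}
For $g\in\R_m$ with $m\ge4$, put $H_g:=\curl Tg\in\LL_{m-13}$, where
\begin{equation}\label{T}
Tg:=\left(\frac{4}{3m}\Big(g_y+\frac{3xg_{xy}}{m-3}\Big),\ \frac{5}{4m}\Big(g_z+\frac{3xg_{xz}}{m-3}\Big),\ \frac{9g_{xx}}{5m(m-3)}\right).
\end{equation}
We extend $T=(T_1,T_2,T_3)$ and $H$ termwise to series.
\end{defn}

Euler's identity, applied to $g$ and to $g_x$, gives
\begin{equation}\label{XT}
X\cdot Tg=g .
\end{equation}

Next we expand along the invariant curve. For $f\in\R_k$ put $\hat f(\eta,\zeta):=f(1,1+\eta,1+\zeta)$. This polynomial determines $f$. The \emph{order} and the \emph{initial form} of $f\ne0$ are the degree and the value of the lowest homogeneous part of $\hat f$. Set
\[
\alpha:=\zeta-2\eta,\qquad \beta:=-\eta-\zeta,\qquad q:=\alpha^2-\alpha\beta+\beta^2 .
\]
The initial forms of $A,B,\Gamma,\Delta$ are $\alpha,\ \beta,\ \beta-\alpha,\ q$. Eliminating $f_x$ by Euler's identity, we find for $f\in\R_k$ that
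\begin{equation}\label{hatX}
\widehat{Xf}=(k+\Theta)\hat f+\eta\,(k-4\eta\partial_\eta-5\zeta\partial_\zeta)\hat f,\qquad \Theta:=4\alpha\,\partial_\eta+5\beta\,\partial_\zeta .
\end{equation}
The derivation $\Theta$ preserves degrees, and
\begin{equation}\label{Theta}
\Theta\alpha=5\beta-8\alpha,\qquad \Theta\beta=-4\alpha-5\beta,\qquad \Theta q=3\alpha^2-15q .
\end{equation}

Fix a grade $k$ and an order $K$. For $0\le a\le K$ let $i_a:=\lfloor (K-a)/2\rfloor$ and
\[
e_a:=\begin{cases}\alpha^aq^{i_a}&\text{if $K-a$ is even},\\ \alpha^a\beta q^{i_a}&\text{if $K-a$ is odd},\end{cases}
\qquad j(a):=2k-15K-a .
\]
Since $e_a$ is divisible by exactly the $a$-th power of $\alpha$, the $e_a$ are a basis of the forms of degree $K$. We call $j(a)$ the \emph{height} of $a$. Let $S:=\{0,3,5,6,8,9,10,\dots\}$; the nonnegative integers outside $S$ are $1,2,4,7$.

The polynomials $A,B,\Gamma$ are the classical generators of the ideal of the curve $(s^3,s^4,s^5)$; see \cite{Her}. We need the following more precise statement.

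\begin{lem}\label{basis}
Choose a monomial $m_l$ of grade $l$ for each $l=0,3,4,5,\dots$. The polynomials
\begin{equation}\label{bas}
m_lA^a\Delta^i,\qquad m_lBA^a\Delta^i,\qquad \Gamma A^a\Delta^i\qquad(a,i\ge0)
\end{equation}
are a basis of $\R$. Those of grade $k$ and order $K$ correspond bijectively to the exponents $a\in[0,K]$ with $j(a)\in S$. The initial form is $e_a$ if $j(a)\ne5$, and $e_a-e_{a+1}$ if $j(a)=5$. A polynomial of order $K$ involves no basis element of smaller order.
\end{lem}

\begin{proof}
The three types have orders $a+2i$, $a+2i+1$, $a+2i+1$ and heights $2l$, $2l+3$, $5$. These heights list $S$ without repetition, and $j(a)\equiv K-a \pmod 2$. This gives the bijection, and the initial forms are as stated.

For fixed $k$ and $K$ these initial forms are linearly independent. Hence the family \eqref{bas} is independent, and the last assertion holds for its span. Its generating series is
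\begin{equation}\label{hilb}
\frac{1-t+t^3+t^9-t^{11}+t^{12}}{(1-t)(1-t^8)(1-t^{15})}=\frac1{(1-t^3)(1-t^4)(1-t^5)} .
\end{equation}
To check the equality, note that the numerator on the left, times $1+t+t^2$, equals $(1+t^4)(1+t^5+t^{10})$. The right side is the Hilbert series of $\R$, so the family spans $\R$.
\end{proof}

We now describe the transformations. An \emph{orbital equivalence} $\gamma=(\Phi,u)$ consists of a $\mu$-dependent change of state variables $\Phi$, fixing the origin when $\mu=0$, and an invertible series $u(x,y,z,\mu)$. It acts by $\gamma v:=u\,\Phi_*v$, and it is a \emph{conjugacy} if $u=1$. It is \emph{near-identity} if $\Phi-\mathrm{id}$, read as a vector field, and $u-1$ contain only terms of positive grade. Suppose that the lowest grade occurring there is $n$, and let $(\phi,\tau)$ be the part of that grade. We call it the \emph{leading term}. For prepared $v$,
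\begin{equation}\label{lead}
\gamma v=v+[X,\phi]+\tau X+(\text{terms of grade}>n+1).
\end{equation}
For an invertible series $t=t(\mu)$, the \emph{scaling} $S_t$ is given by $\Phi=(t^3x,t^4y,t^5z)$ and $u=t$. It multiplies $\LL_k$ by $t^{1-k}$.

\begin{lem}\label{group}
An orbital equivalence between prepared fields is a near-identity one followed by a constant scaling. A conjugacy between prepared fields is near-identity.
\end{lem}

\begin{proof}
At $\mu=0$ both linear parts have the $x$-axis as kernel, and their squares have kernel $z=0$. So the linear part of $\Phi$ in the state variables is upper triangular. Its off-diagonal terms, the nonlinear terms and the terms containing $\mu$ all have positive grade. Let $\Lambda=\mathrm{diag}(\lambda_1,\lambda_2,\lambda_3)$ be the diagonal part and $t=u(0)$. Comparing terms of grade one gives $t\Lambda_*X=X$, that is,
\[
t\lambda_1=\lambda_2,\qquad t\lambda_2=\lambda_3,\qquad t\lambda_3=\lambda_1^2 .
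\]
Thus $\Lambda=\mathrm{diag}(t^3,t^4,t^5)$. For a conjugacy, $t=1$.
\end{proof}

The next theorem reduces the classification to linear algebra. Its hypothesis is proved in Section \ref{s3}.

\begin{thm}\label{hyper}
Assume that $X$ has only constant polynomial first integrals, and that the solutions of $[X,\phi]+\tau X=0$ in $\LL\times\R$ are
\begin{equation}\label{ker}
(\phi,\tau)=(hX+cE,\ c-Xh),\qquad h\in\R,\quad c\in\K .
\end{equation}
Choose subspaces $\NN_k\subset\LL_k$. Call a prepared field $X+N$ normal if the coefficient of each monomial in $\mu$ in $N$ lies in $\prod_k\NN_k$.
\begin{enumerate}
\item[\rm(i)] Suppose that $\LL_k=([X,\LL_{k-1}]+\R_{k-1}X)\oplus\NN_k$ for all $k$. Then every prepared field is orbitally equivalent to a normal one. Two normal fields are orbitally equivalent if and only if they differ by a scaling $S_{t(\mu)}$.
\item[\rm(ii)] Suppose that $\LL_k=[X,\LL_{k-1}]\oplus\NN_k$ for all $k$. Then every prepared field is conjugate to exactly one normal field.
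\end{enumerate}
\end{thm}

\begin{proof}
Existence follows from \eqref{lead} by induction on the grade. Scalings map normal fields to normal fields.

For uniqueness in (i), let $v$ and $v'=\gamma v$ be normal. By Lemma \ref{group} we may assume that $\gamma$ is near-identity. Let $(\phi,\tau)$ be its leading term, of grade $n$. By \eqref{lead} and the direct sum, $[X,\phi]+\tau X=0$. So $(\phi,\tau)$ has the form \eqref{ker}, now with $h\in\R[\mu]$ and $c\in\K[\mu]$.

The formal time-one map of $hv$ sends $v$ to a multiple of $v$, because $[hv,wv]=(h\,v(w)-w\,v(h))v$ for every series $w$. It therefore gives an orbital equivalence $\sigma$ that fixes $v$ and has the part $(hX,-Xh)$ in grade $n$. The scaling $S_{1+c}$ has the part $(cE,c)$ in that grade. Hence $S_{1+c}^{-1}\gamma\sigma^{-1}$ has no part of grade $n$, and it maps $v$ to the normal field $S_{1+c}^{-1}v'$. Repeat this step. The product of the scalings converges formally to some $S_t$, and $v'=S_tv$.

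In (ii) we have $\tau=0$. This forces $c=0$ and $Xh=0$, so $h\in\K[\mu]$ and $\sigma$ is a conjugacy. The same argument gives $v'=v$.
\end{proof}

\section{The orbital normal forms}\label{s3}

A \emph{complement} is a family of subspaces $\C_k$ with $\R_k=X\R_{k-1}\oplus\C_k$ for all $k$. Let $\C^0=\bigoplus\C^0_k$ be the span of
\[
A^a\Delta^i\ \ (a\ne2),\qquad xBA^a\Delta^i,\qquad x\Delta^i .
\]
These are the terms of \eqref{C0}, and they belong to the basis \eqref{bas}.

\begin{lem}\label{coker}
The field $X$ has only constant polynomial first integrals, and $\C^0$ is a complement.
\end{lem}

\begin{proof}
We show that $Xf\notin\C^0$ for every nonzero $f\in\R_k$ with $k\ge1$. Suppose otherwise. Let $K$ be the order of $f$, and write its initial form as
\[
F=\sum_{a=0}^K(-1)^aw_ae_a .
\]
Put $w_a=0$ for $a\notin[0,K]$, and let $b$ be the least index with $w_b\ne0$. We may take $w_b=1$. Lemma \ref{basis} gives
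\begin{equation}\label{supp}
j(b)\in S,\qquad\text{and}\qquad w_a=0\ \text{ whenever } j(a)\in\{1,2,7\}\text{ or }j(a)<0 .
\end{equation}

From \eqref{Theta} and $\beta^2=q+\alpha\beta-\alpha^2$ we obtain
\[
(k+\Theta)e_a=5a\,e_{a-1}+d_ae_a-c_ae_{a+1}+3i_ae_{a+2},
\]
where
\[
(d_a,c_a)=\begin{cases}\big(\tfrac12 j(a),\ 0\big)&\text{if $K-a$ is even},\\[2pt] \big(\tfrac12(j(a)+5)+5a,\ 5a+4\big)&\text{if $K-a$ is odd}.\end{cases}
\]
So $c_a\ge0$, and $d_a>0$ whenever $j(a)>0$. The coefficient of $e_a$ in $(k+\Theta)F$ vanishes if and only if
\begin{equation}\label{rec}
5(a+1)w_{a+1}=d_aw_a+c_{a-1}w_{a-1}+3i_{a-2}w_{a-2}.
\end{equation}

By \eqref{hatX}, $\widehat{Xf}$ has no terms of degree less than $K$, and its part of degree $K$ is $(k+\Theta)F$. By Lemma \ref{basis}, this part is a combination of the initial forms of the generators of $\C^0_{k+1}$ of order $K$. Passing from grade $k$ to grade $k+1$ raises heights by $2$, and the three kinds of generators have heights $0$, $9$ and $6$. Therefore \eqref{rec} holds for all $a\in[0,K]$, except possibly when
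\begin{equation}\label{exc}
j(a)=-2\text{ and }a\ne2,\qquad\text{or}\qquad j(a)=7,\qquad\text{or}\qquad j(a)=4\text{ and }a=0 .
\end{equation}

Suppose that $j(b)>0$. Apply \eqref{rec} for $a=b,b+1,\dots$. As long as $a\le K$, $j(a)>0$ and $a$ is not exceptional, it gives $w_{a+1}>0$.

If $j(b)\ge8$, no exception occurs at heights $8$ or more. So we reach a positive $w_a$ with $j(a)=7$ or $a=K+1$, which is impossible.

If $j(b)\in\{3,5,6\}$, no exception occurs at heights $3$ or more, since an index $a\ge b$ of height $4$ satisfies $a>b\ge0$. So we reach a positive $w_a$ with $j(a)=2$ or $a=K+1$, which is again impossible.

There remains $j(b)=0$. By \eqref{supp}, $w_b$ is then the only nonzero coefficient. If $b\ge1$, equation \eqref{rec} at $a=b-1$ reads $5b=0$. If $b=0$, then $2k=15K$, so $K$ is even and $K\ge2$. Equation \eqref{rec} at $a=2$ then reads $0=3K/2$. Both are false.

Thus $X$ is injective on $\R_k$ for $k\ge1$, and $X\R\cap\C^0=0$. If $\mathcal P(t)$ denotes the series \eqref{hilb}, then $X\R$ has Hilbert series $t(\mathcal P-1)$. The Hilbert series of $\C^0$ is
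\[
\frac{1+t^{12}}{(1-t^8)(1-t^{15})}+\frac{t^3-t^{16}}{1-t^{15}}=(1-t)\mathcal P+t .
\]
The two series add up to $\mathcal P$, which finishes the proof.
\end{proof}

The next lemma reduces vector fields to functions. It is a three-dimensional version of the Hamiltonian--Eulerian splitting of \cite{BS}. Vector potentials were also used for normal forms in \cite{GMS}.

\begin{lem}\label{split}
Let $\C$ be any complement. For every $k\ge-5$,
\[
\LL_k=\big([X,\LL_{k-1}]+\R_{k-1}X\big)\oplus\{fE+H_g\mid f\in\C_k,\ g\in\C_{k+13}\},
\]
and $fE+H_g$ determines $f$ and $g$. The solutions of $[X,\phi]+\tau X=0$ are given by \eqref{ker}.
\end{lem}

\begin{proof}
Let $V\in\LL_k$. We decompose it in four steps.
\begin{enumerate}
\item Write $\dv V=(k+12)f+X\chi$ with $f\in\C_k$. Then $V':=V-fE-\chi X$ is divergence free.
\item Put $U:=(V'\times E)/(k+12)$, so that $V'=\curl U$.
\item Write $U\cdot X=g+X\psi$ with $g\in\C_{k+13}$.
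\item By \eqref{XT}, $(U-Tg-\nabla\psi)\cdot X=0$. Hence $U-Tg-\nabla\psi=\phi\times X$ with $\phi\in\LL_{k-1}$.
\end{enumerate}
Taking the curl in step 4 and using Lemma \ref{str}(b), we get
\begin{equation}\label{dec}
V=[X,\phi]+(\chi-\dv\phi)X+fE+H_g .
\end{equation}

Now suppose that $[X,\phi]+\tau X=fE+H_g$. Taking the divergence gives $X(\dv\phi+\tau)=(k+12)f$. So $f=0$, and $\dv\phi+\tau$ is a constant, which we write as $13c$. Subtracting $(cE,c)$ from $(\phi,\tau)$ does not change $[X,\phi]+\tau X$, and it makes $\dv\phi+\tau=0$.

The equation now reads $\curl(\phi\times X-Tg)=0$. So $\phi\times X-Tg=\nabla\psi$ for a polynomial $\psi$. The dot product with $X$ gives $X\psi=-g$. Hence $g=0$ and $\psi$ is constant. Then $\phi\times X=0$, so $\phi=hX$ and $\tau=-\dv\phi=-Xh$. All the assertions follow.
\end{proof}

We say that a series \emph{lies in} $\C$ if each of its homogeneous parts does. Lemmas \ref{coker} and \ref{split} and Theorem \ref{hyper}(i), with $p=0$, give the following.

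\begin{thm}\label{orb}
Let $\C$ be any complement, for instance $\C^0$. Every system \eqref{sys} is formally orbitally equivalent to a field
\[
X+fE+H_g,
\]
where $f$ and $g$ lie in $\C$, $f(0)=0$, and $g$ contains only terms of grade at least $15$. Two such fields are orbitally equivalent if and only if they differ by a scaling $S_t$ with $t\in\K\setminus\{0\}$.
\end{thm}

\section{The simplest normal form}\label{s4}

Without time rescaling, a third series survives.

\begin{lem}\label{time}
Let $\C$ be any complement. For $k\ne1$,
\[
[X,\LL_{k-1}]+\R_{k-1}X=[X,\LL_{k-1}]\oplus\C_{k-1}X .
\]
For $k=1$ we have $\R_0X\subset[X,\LL_0]$.
\end{lem}

\begin{proof}
If $\tau=h+X\omega$ with $h\in\C_{k-1}$, then $\tau X=hX+[X,\omega X]$. Suppose that $[X,\phi]+hX=0$ with $h\in\C_{k-1}$ and $k\ne1$. Then \eqref{ker} gives $h\in X\R$, so $h=0$. Finally, $X=-[X,E]$.
\end{proof}

\begin{thm}\label{conj}
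Let $\C$ be any complement, for instance $\C^0$. Every system \eqref{sys} is formally conjugate to exactly one field
\[
(1+h)X+fE+H_g,
\]
where $f,g,h$ lie in $\C$, $f(0)=h(0)=0$, and $g$ contains only terms of grade at least $15$. The three series are invariants of the system. There is one free coefficient in grade $2$. In grade $k\ge3$ the number of free coefficients is the number of solutions of $4m+5n=k+5$ in nonnegative integers.
\end{thm}

\begin{proof}
Apply Theorem \ref{hyper}(ii) with Lemmas \ref{split} and \ref{time}. By \eqref{ker}, the kernel of $[X,\cdot\,]$ is $\K X\subset\LL_1$. Since $\dim\LL_1=\dim\LL_2=3$, one coefficient remains in grade $2$. For $k\ge3$ the number is
\[
\dim\LL_k-\dim\LL_{k-1}=\dim\R_{k+5}-\dim\R_{k+2}.
\]
This counts the monomials of grade $k+5$ that do not contain $x$.
\end{proof}

The generators of $\C^0$ of grade less than $15$ are $1,x,A,xB$. So Theorem \ref{conj} for $\C^0$ is the statement \eqref{main}.

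\section{Parametric normal form}\label{s5}

An unfolding may also contain terms from $\LL_k$ with $k\le1$, multiplied by parameters. For any complement, Lemmas \ref{split} and \ref{time} leave exactly three such terms. They come from $\C_8$, $\C_{12}$ and $\C_0$, each of dimension one. Denote them by $V_1\in\LL_{-5}$, $V_2\in\LL_{-1}$ and $V_3:=E$. For $\C^0$ we take
\[
V_1=H_A=\tfrac7{12}\,\partial_z,\qquad V_2=H_{xB}=-\tfrac{74}{135}\,x\,\partial_y-\tfrac5{36}\,y\,\partial_z .
\]

\begin{thm}\label{par}
Let $\C$ be any complement. Every unfolding of \eqref{sys} is formally conjugate to exactly one family
\begin{equation}\label{pnf}
(1+h)X+fE+H_g+\varepsilon_1(\mu)V_1+\varepsilon_2(\mu)V_2+\varepsilon_3(\mu)V_3,\qquad \varepsilon(0)=0,
\end{equation}
where $f,g,h$ are series in $\mu$ whose coefficients are as in Theorem \ref{conj}. It is formally orbitally equivalent to a family \eqref{pnf} with $h=0$, which is unique up to a scaling $S_{t(\mu)}$.
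\end{thm}

\begin{proof}
This is Theorem \ref{hyper} for arbitrary $p$, with Lemmas \ref{coker}, \ref{split} and \ref{time}.
\end{proof}

Call a three-parameter unfolding \emph{non-degenerate} if $\det D\varepsilon(0)\ne0$ in its conjugacy normal form.

\begin{cor}
Up to formal conjugacy and reparametrization, a non-degenerate three-parameter unfolding is equivalent to exactly one family \eqref{pnf} with $\varepsilon(\mu)=\mu$.
\end{cor}

\begin{proof}
Substituting an invertible change of parameters into \eqref{pnf} gives another family of that form. Exactly one such change makes $\varepsilon$ the identity.
\end{proof}

\section{Convergence}\label{s6}

We now construct a complement for which all the preceding normal forms converge. Orthogonal complements for a quasi-homogeneous principal part were used by Lombardi and Stolovitch \cite{LS}. Stolovitch \cite{Sto} showed that convergence follows when the inverse of the homological operator gains enough derivatives. We obtain such a gain by measuring polynomials only near the curve $(s^3,s^4,s^5)$. The estimates below are self-contained.

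In this section polynomials have complex coefficients. By \eqref{Theta}, the linear forms $\xi_i:=5\beta+(5-\rho_i)\alpha$ satisfy
\[
\Theta\xi_i=-\rho_i\xi_i,\qquad \rho_{1,2}=\tfrac12\big(13\pm\sqrt{-71}\big).
\]
The $\rho_i$ are the nontrivial Kovalevskaya exponents of the curve; see \cite{Yos}. For a polynomial $F=\sum F_n\xi^n$, with $n=(n_1,n_2)$, and for $r>0$, put
\[
\|F\|_r^2:=\sum(1+n_1)^2(1+n_2)^2r^{2|n|}|F_n|^2,\qquad M_r(F):=\max_{|\xi_1|,|\xi_2|\le r}|F| .
\]
There is an absolute constant $c\ge1$ such that
\begin{equation}\label{norms}
M_r(F)\le c\|F\|_r,\qquad \|F\|_r\le cM_{2r}(F),\qquad \|FG\|_r\le c\|F\|_r\|G\|_r .
\end{equation}
The second inequality follows from Cauchy's estimates. The other two follow from the Cauchy--Schwarz inequality; for the third, use that $\sum_{m=0}^n\frac{(1+n)^2}{(1+m)^2(1+n-m)^2}$ is bounded. From the definition we also have
\begin{equation}\label{ops}
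\|\xi_iF\|_r\le2r\|F\|_r,\qquad \|\partial_{\xi_i}F\|_r\le r^{-1}(\deg F)\|F\|_r .
\end{equation}
For $f\in\R_k$ we write $\|f\|_r$ and $M_r(f)$ for the corresponding quantities of $\hat f$. Note that $\deg\hat f\le k$.

The first lemma is a Schwarz lemma of the kind used in transcendence theory \cite{Wal}. Its exponent comes from $\Delta$, which has order $2$ and grade $15$.

\begin{lem}\label{schwarz}
For $s>0$ let $\Omega_s:=\{|x|\le1,\ |A|\le s,\ |\Delta|\le s^2\}\subset\mathbb C^3$. There is a constant $c_1\ge1$ such that, for $f\in\R_k$ and $0<r\le r'\le1$,
\[
\max_{\Omega_{r/c_1}}|f|\le M_r(f),\qquad M_{r'}(f)\le\big(c_1^2r'/r\big)^{2k/15}M_r(f).
\]
\end{lem}

\begin{proof}
The quasi-homogeneous polynomials $x,A,\Delta$ vanish together only at the origin. So each $\Omega_s$ is a compact neighbourhood of the origin. Write $t\cdot(x,y,z):=(t^3x,t^4y,t^5z)$.

Apply the maximum principle on the affine curves along which $A$ and $\Delta$ are constant. It shows that $|f|$ attains its maximum over $\Omega_s$ at a point with $|x|=1$. Acting by a number $t$ of modulus one, we may assume that $x=1$ there.

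Let $s\le1$. Then $y$ and $z$ are uniformly bounded, and Lemma \ref{str}(a) gives $B^2=\Delta+A(yB-zA)$. Hence $B=O(s)$, and $1-y^3=B+yA=O(s)$. So $y=\omega+O(s)$ for a cube root of unity $\omega$, and $z=y^2+A=\omega^2+O(s)$. Acting by $t=\omega^{-1}$ moves the point to within $O(s)$ of $(1,1,1)$ and keeps $x=1$. This proves the first inequality for large $c_1$.

Since $A$ and $\Delta$ have orders $1$ and $2$, we also have $M_{r'}(f)\le\max_{\Omega_{c_1r'}}|f|$ for large $c_1$. Finally, let $\lambda\ge1$ and $t=\lambda^{2/15}$. Then $t^8\ge\lambda$ and $t^{15}=\lambda^2$, so $\Omega_{\lambda s}\subset t\cdot\Omega_s$. Taking $s=r/c_1$ and $\lambda=c_1^2r'/r$ proves the second inequality.
\end{proof}

The following estimate rests on the inequality $\operatorname{Re}\rho_i=\frac{13}2<\frac{15}2$.

\begin{lem}\label{big}
If $r>0$ is small enough, then $\|Xf\|_r\ge\frac{k}{15}\|f\|_r$ for all $k$ and all $f\in\R_k$.
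\end{lem}

\begin{proof}
Let $k\ge1$ and $\|f\|_r=1$. The terms of the sum defining $\|f\|_r^2$ form a probability distribution on the exponents $n$. Let $\nu$ be the mean of $|n|$. Suppose that $\lambda>1$ and $2\lambda r\le1$. Jensen's inequality, \eqref{norms} and Lemma \ref{schwarz} give
\[
\lambda^\nu\le\|f\|_{\lambda r}\le c^2\,(2c_1^2\lambda)^{2k/15}.
\]
Since $\frac2{15}<\frac17$, we can fix $\lambda$ so large that this forces $\nu\le k/7$ for every $k\ge1$.

The monomials $\xi^n$ are orthogonal eigenvectors of $\Theta$, with eigenvalues of real part $-\frac{13}2|n|$. Therefore
\[
\operatorname{Re}\big\langle(k+\Theta)\hat f,\hat f\big\rangle=k-\tfrac{13}2\nu\ge\tfrac k{14}.
\]
By \eqref{ops}, the last term of \eqref{hatX} has norm at most an absolute constant times $rk$. For small $r$ this is less than $\frac k{14}-\frac k{15}$.
\end{proof}

Fix such an $r\le1$ and drop it from the notation. The norm of a triple is the sum of the norms of its components. We write $\lesssim$ for inequalities up to a constant independent of the grade. By \eqref{norms}, \eqref{ops} and Euler's identity,
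\begin{equation}\label{bern}
\|\nabla f\|\lesssim k\|f\|\quad(f\in\R_k),\qquad\text{and hence}\qquad \|Tg\|\lesssim\|g\| .
\end{equation}

\begin{defn}
Let $\C^\perp_k$ be the orthogonal complement of $X\R_{k-1}$ in $\R_k$ for the norm $\|\cdot\|$.
\end{defn}

Complex conjugation exchanges $\xi_1$ and $\xi_2$, so it preserves the norm. Thus $\C^\perp$ is a complement defined over $\mathbb R$. By Lemma \ref{big}, the decomposition $F=F'+XF''$ of $F\in\R_k$, with $F'\in\C^\perp_k$ and $k\ge2$, satisfies
\begin{equation}\label{proj}
\|F'\|+k\|F''\|\lesssim\|F\| .
\end{equation}

\begin{lem}\label{koszul}
Let $U\in\R_{m-4}\times\R_{m-5}\times\R_{m-6}$ satisfy $U\cdot X=0$. Then $U=\phi\times X$, where $\phi$ depends linearly on $U$ and $\|\phi\|\lesssim\|U\|$.
\end{lem}

\begin{proof}
For finitely many $m$ this follows from Lemma \ref{str}(c), so let $m$ be large. Write $X_1,X_2,X_3$ for the components of $X$. On $\R_m$, each $T_i$ is a sum of terms $\lambda(m)\mathcal D$. Here $\mathcal D$ is a fixed differential operator of order $o\in\{1,2\}$ with polynomial coefficients, and $\lambda$ is a rational function of degree $-o$. For fixed $d$ we have $\lambda(m+d)-\lambda(m)=O(m^{-o-1})$, and the commutator $[\mathcal D,X_j]$ has order less than $o$. So \eqref{bern} gives
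\[
\|T_i(X_jf)-X_jT_if\|\lesssim m^{-1}\|f\|\qquad(f\in\R_m).
\]
Put $T\times U:=(T_2U_3-T_3U_2,\ T_3U_1-T_1U_3,\ T_1U_2-T_2U_1)$. By \eqref{XT} and $U\cdot X=0$,
\[
\big((T\times U)\times X\big)_i=U_i-\sum_jX_jT_iU_j=U_i+\sum_j\big(T_i(X_jU_j)-X_jT_iU_j\big).
\]
Thus $Q:U\mapsto(T\times U)\times X$ maps the space of solutions of $U\cdot X=0$ to itself, and $\|Q-\mathrm{id}\|\lesssim m^{-1}$. For large $m$ take $\phi=T\times Q^{-1}U$.
\end{proof}

\begin{lem}\label{bounded}
Every $V\in\LL_k$ has a decomposition, linear in $V$ and defined over $\mathbb R$,
\[
V=[X,\phi]+hX+fE+H_g,\qquad h\in\C^\perp_{k-1},\quad f\in\C^\perp_k,\quad g\in\C^\perp_{k+13},
\]
with $\phi\in\LL_{k-1}$, with $h=0$ if $k=1$, and with
\[
(1+|k|)\big(\|\phi\|+\|g\|\big)+\|h\|+\|f\|+\|H_g\|\lesssim\|V\| .
\]
\end{lem}

\begin{proof}
By Lemmas \ref{split} and \ref{time}, only large $k$ needs attention. Let $\|V\|=1$, and follow the four steps in the proof of Lemma \ref{split}, using \eqref{bern} and \eqref{proj}.

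In step 1, $\|\dv V\|\lesssim k$, so $\|f\|+\|\chi\|\lesssim1$. In step 2, $\|U\|\lesssim k^{-1}$. In step 3, $\|g\|\lesssim k^{-1}$ and $\|\psi\|\lesssim k^{-2}$. Hence $\|H_g\|\lesssim1$ and $\|\nabla\psi\|\lesssim k^{-1}$. In step 4, Lemma \ref{koszul} gives $\|\phi\|\lesssim k^{-1}$.

So the coefficient $\chi-\dv\phi$ in \eqref{dec} is bounded. Write it as $h+X\omega$ with $h\in\C_{k-1}^\perp$. Then $\|h\|\lesssim1$ and $\|\omega\|\lesssim k^{-1}$. It remains to replace $\phi$ by $\phi+\omega X$.
\end{proof}

\begin{thm}\label{conv}
Let $v$ be an analytic system \eqref{sys} or an analytic unfolding of one, and take $\C=\C^\perp$. Then $v$ is analytically conjugate to its normal form in Theorem \ref{conj} or \ref{par}. It is also analytically orbitally equivalent to a normal form as in Theorem \ref{orb} or \ref{par}. In each case the series $f,g,h,\varepsilon$ converge.
\end{thm}

\begin{proof}
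Let $\HH$ be the space of series $F=\sum F_{k,m}\mu^m$, with $F_{k,m}\in\R_k$, such that $\|F\|:=\sum\|F_{k,m}\|<\infty$. By \eqref{norms} it is a Banach algebra, up to a constant factor in the norm. By \eqref{norms} and Lemma \ref{schwarz}, its elements converge uniformly on $\Omega_{r/c_1}\times\{|\mu_i|\le1\}$. Let $\mathcal B\subset\HH^3$ be the closed subspace of fields with only terms of grade at least $2$.

Apply Lemma \ref{bounded} to each coefficient of $V\in\mathcal B$. This gives
\[
V=[X,\phi]+\tau X+N .
\]
For conjugacy we take $\tau=0$ and $N=hX+fE+H_g$. For orbital equivalence we take $\tau=h$ and $N=fE+H_g$. In this proof $f$ and $g$ include the terms that give $\varepsilon$. By Lemma \ref{bounded} and \eqref{bern}, the entries of $\phi$, $D\phi$, $\tau$ and $N$ are bounded linear functions of $V$ with values in $\HH$. Here $D$ is the derivative in the state variables. Both $\phi$ and $\tau$ have only terms of positive grade.

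Write $v=X+W$ and $\Phi=\mathrm{id}+\phi$. We want
\begin{equation}\label{conjeq}
D\Phi\,(X+N)=(1-\tau)\,v\circ\Phi .
\end{equation}
Since $X\circ\Phi=X+DX\,\phi+5\phi_1^2\partial_z$, this is the equation $V=\mathcal F(V)$, where
\[
\mathcal F(V):=W\circ\Phi+5\phi_1^2\partial_z-D\phi\,N-\tau\,\big(X\circ\Phi-X+W\circ\Phi\big).
\]
All terms of $\mathcal F(V)$ have grade at least $2$.

Apply the scaling $S_{1/t}$, for a constant $t>0$, and replace $\mu$ by $t^7\mu$. This multiplies each term of grade $k$ by $t^{k-1}$. It preserves normal forms, and it carries analytic conjugacies and orbital equivalences to transformations of the same kind. So it suffices to treat the rescaled field. On any fixed polydisc, the rescaled $W$ is holomorphic for small $t$ and tends to zero uniformly as $t\to0$. Substituting into its Taylor series, we see that $V\mapsto W\circ\Phi$ is defined on the unit ball of $\mathcal B$. Its supremum and Lipschitz constant there are at most a number $e(t)$ that tends to zero.

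Hence $\|\mathcal F(0)\|\le e(t)$. On the ball of radius $b\le1$, the Lipschitz constant of $\mathcal F$ is $\lesssim b+e(t)$. Choose $b$ small and then $t$ small. Then $\mathcal F$ is a contraction of this ball.

The fixed point solves \eqref{conjeq} with convergent $\Phi,\tau,N$, and it is real if $v$ is real. The field $X+N$ is normal. The series $f,g,h$ belong to $\HH$ by Lemma \ref{bounded}.
\end{proof}

\begin{cor}
The analytic conjugacy classes of systems \eqref{sys} correspond bijectively to the convergent triples $(f,g,h)$ of Theorem \ref{conj} with $\C=\C^\perp$. The analytic orbital classes correspond to the convergent pairs $(f,g)$ of Theorem \ref{orb}, modulo scalings. Two analytic systems or unfoldings that are formally conjugate, or formally orbitally equivalent, are analytically so.
\end{cor}

\begin{proof}
If $g$ converges, then so does $H_g$, by \eqref{T} and Cauchy's estimates. So convergent series give analytic normal forms. The assertions now follow from Theorem \ref{conv} and the uniqueness statements, except for one point: two convergent parametric orbital normal forms might differ by a divergent scaling $S_{t(\mu)}$.

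If both equal $X$, there is nothing to prove. Otherwise they have nonzero convergent coefficients $a(\mu)$ and $a'(\mu)$ with $a'=t^{1-k}a$ for some $k\ne1$. A convergent series that divides another one formally also divides it analytically. Hence $t^{1-k}$ converges, and so does $t$.
\end{proof}

\section{Examples}\label{s7}

We list the first terms of the explicit normal form and compute its first two coefficients.

\begin{prop}\label{first}
For $\C=\C^0$, the simplest normal form of \eqref{sys} is, up to grade $12$,
\begin{multline*}
X+\kappa_2H_\Delta+\kappa_3\,xE+\kappa_4\,xX+\kappa_5H_{x\Delta}+\kappa_7H_{xAB}+\kappa_8AE\\
+\kappa_9AX+\kappa_{10}H_{A\Delta}+\kappa_{11}H_{A^3}+\kappa_{12}\,xBE .
\end{multline*}
The index of each coefficient is the grade of its term, and
\[
\kappa_2=-\tfrac{30}{259}\,(3b_{200}+2c_{110}),\qquad \kappa_3=\tfrac1{15}\,(2a_{200}+b_{110}+c_{101}).
\]
The pair $(\kappa_2,\kappa_3)$, taken modulo $(\kappa_2,\kappa_3)\sim(t\kappa_2,t^2\kappa_3)$ for $t\ne0$, is an orbital invariant.
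\end{prop}

\begin{proof}
The list is read off from $\C^0$. For $\phi=u_1y\,\partial_x+u_2z\,\partial_y+u_3x^2\partial_z\in\LL_1$ we have
\[
[X,\phi]=(4u_1-3u_2)z\,\partial_x+(5u_2-4u_3)x^2\partial_y+(6u_3-10u_1)xy\,\partial_z .
\]
The linear form on $\LL_2$ with values $5,3,2$ on $z\partial_x,\ x^2\partial_y,\ xy\partial_z$ vanishes on these fields. Formula \eqref{T} gives
\[
H_\Delta=-\tfrac{14}{25}z\,\partial_x-x^2\partial_y-\tfrac{17}{12}xy\,\partial_z,
\]
and the linear form takes the value $-\frac{259}{30}$ on it. This gives $\kappa_2$.

For a near-identity $\Phi$, the series $\log\det D\Phi$ has only terms of grade at least $3$. So a near-identity conjugacy does not change the coefficient of $x$ in $\dv v$. Since $\dv(xE)=15x$, this gives $\kappa_3$.

A near-identity time rescaling changes only terms of grade at least $4$. The last assertion therefore follows from Lemma \ref{group}.
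\end{proof}

\begin{exm}
Consider the systems
\[
\dot x=3y,\qquad \dot y=4z,\qquad \dot z=5x^2+bxy+cxz .
\]
Here $\kappa_2=-\frac{60}{259}b$ and $\kappa_3=\frac1{15}c$. So no two of these systems are conjugate. Those with coefficients $(b,c)$ and $(b',c')$ are orbitally equivalent if and only if $(b',c')=(tb,t^2c)$ for some $t\ne0$. Necessity follows from Proposition \ref{first}, and the scaling $S_{1/t}$ gives sufficiency.
\end{exm}

\end{document}
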